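\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\def \OO {\mathcal{O}}
\def \II {\mathcal{J}}
\def \P {\mathbb{P}}
\def \C {\mathbb{C}}
\def \Q {\mathbb{Q}}
\def \GL {\mathrm{GL}}
\def \SL {\mathrm{SL}}
\def \Sym {\mathrm{Sym}}
\def \Hom {\mathrm{Hom}}
\def \MM {\mathrm{M}}
\def \J {\mathrm{J}}
\def \Suz {\mathrm{Suz}}
\def \Ru {\mathrm{Ru}}
\def \T {\mathrm{T}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Quotient singularities of sporadic simple groups revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov and Shramov determined which representations of sporadic
simple groups and their stem extensions have exceptional or
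weakly-exceptional quotients. We give a simpler proof of their
theorem. It uses neither minimal log canonical centers nor a computer
search, and its calculations can be checked by hand from the Atlas.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A Du Val singularity $\C^2/G$ is of type $\mathbb{D}$ or $\mathbb{E}$
when the group $G\subset\SL_2(\C)$ is irreducible, and of type
$\mathbb{E}$ when it is primitive. In higher dimensions these two
classes become the weakly-exceptional and the exceptional
singularities (see \cite[Definition~4.1]{Pr} and
\cite[Definition~1.5]{Sho}). For quotients, both properties can be
tested on a projective space.

\begin{theorem}[{\cite[\S3]{ChSh09}}]
\label{theorem:criterion}
Let $G\subset\GL_{n+1}(\C)$ be a finite group without reflections.
The singularity $\C^{n+1}/G$ is exceptional (respectively,
weakly-exceptional) if and only if the pair $(\P^n,D)$ is Kawamata log
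terminal (respectively, log canonical) for every $G$-invariant
effective $\Q$-divisor $D$ of degree $n+1$.
\end{theorem}

\begin{example}
\label{example:obstructions}
Let $G$ be as in Theorem~\ref{theorem:criterion}, and let $F$ be a
non-zero invariant of degree $d>0$. The divisor
$\frac{n+1}{d}\,\mathrm{div}(F)$ shows that the quotient is not
exceptional if $d\le n+1$, and not weakly-exceptional if $d\le n$.
The quotient also fails to be weakly-exceptional if $G$ is reducible.
Indeed, take a hyperplane through a proper invariant linear subspace
$L\subset\P^n$, average it over $G$, and multiply by $n+1$. The
resulting divisor has multiplicity $n+1>\mathrm{codim}(L)$ along $L$.
\end{example}

Exceptional quotient singularities of small dimension were classified
in \cite{MarPr}, \cite{ChSh09} and \cite{ChSh10}, and
weakly-exceptional ones were studied in \cite{Sak} and \cite{Crelle}.
The Hall--Janko group occurs in dimension six. This led Cheltsov and
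Shramov to examine all sporadic groups, with the following outcome.
As in their tables, we count the Tits group $\T$ as sporadic.

\begin{theorem}[{\cite{ChSh12}}]
\label{theorem:main}
Let $U$ be a faithful finite-dimensional complex representation of a
group $G$ which is a sporadic simple group or a stem extension of one.
\begin{itemize}
\item[(i)] The quotient $U/G$ is exceptional precisely when
$G\cong 2.\J_2$ and $U$ is irreducible of dimension~$6$.
\item[(ii)] It is weakly-exceptional and not exceptional precisely
when $G\cong 6.\Suz$ and $U$ is irreducible of dimension~$12$.
\end{itemize}
\end{theorem}

The main case is that of $6.\Suz$. In \cite{ChSh12} it is treated by
producing an invariant subvariety of Fano type via
\cite[Theorem~1.12]{Crelle}, bounding the genus of a curve section,
decomposing the symmetric powers of $U$ up to the twelfth, and ruling
out the possible Hilbert polynomials by computer. The case of $2.\J_2$
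is quoted from \cite{ChSh10}, and the other irreducible
representations are discarded by a computation in GAP.

We work directly with a multiplier ideal. Nadel vanishing bounds the
finite differences of its Hilbert polynomial by binomial coefficients
(Section~\ref{section:preliminaries}), so its first non-zero graded
piece is a \emph{small} representation. This settles the case of
$2.\J_2$ at once (Section~\ref{section:HJ}). The group $6.\Suz$ has
very few small representations, and a single inner product of
characters of its subgroup $2.\mathrm{G}_2(4)$ suffices to deal with
them (Section~\ref{section:Suzuki}). In
Appendix~\ref{section:semi-invariants} we replace the GAP tables by
one estimate and a short list of cases of dimension less than $32$.

The combination of Nadel vanishing, general linear sections and
alternating sums comes from \cite[Lemma~27]{Gokova}, \cite{Crelle}
and \cite{ChSh12}, and Section~\ref{section:HJ} shortens an argument
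of \cite{ChSh10}. Producing invariants from bounds on character ratios
is in the spirit of Tiep's work \cite{Tiep} on Thompson's conjecture.
Character tables, indicators and subgroups are quoted from
\cite{Atlas}. We also use the action of $6.\Suz$ on the Leech lattice,
and the following fact.

\begin{theorem}[{\cite[Theorem~1.1(iii) and Corollary~1.6]{GurTiep}}]
\label{theorem:GT}
Let $U$ be an irreducible representation of $2.\J_2$ of dimension $6$,
or of $6.\Suz$ of dimension $12$. Then $\Sym^m(U)$ is irreducible for
all $m\le 5$.
\end{theorem}

The groups in Theorem~\ref{theorem:main} are perfect. Hence they
contain no reflections, and their semi-invariants are invariants. By
Example~\ref{example:obstructions}, Theorem~\ref{theorem:main} is
therefore a consequence of the next three statements.

\begin{theorem}
\label{theorem:HJ}
If $G\cong 2.\J_2$ and $U$ is irreducible of dimension $6$, then $U/G$
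is exceptional.
\end{theorem}

\begin{theorem}
\label{theorem:Suzuki}
If $G\cong 6.\Suz$ and $U$ is irreducible of dimension $12$, then
$U/G$ is weakly-exceptional, and $G$ has an invariant of degree $12$.
\end{theorem}

\begin{theorem}
\label{theorem:others}
For any other pair $(G,U)$ as in Theorem~\ref{theorem:main} with $U$
irreducible, the group $G$ has an invariant of positive degree less
than $\dim(U)$.
\end{theorem}

\section{Preliminaries}
\label{section:preliminaries}

Let $G\subset\GL(U)$ be a finite group, where $\dim(U)=n+1$.
Throughout the paper we write $W=U^{\vee}$ and
$S^m=\Sym^m(W)=H^0(\OO_{\P^n}(m))$.

Let $D$ be a $G$-invariant effective $\Q$-divisor on $\P^n$ such that
$(\P^n,D)$ is not Kawamata log terminal. Its multiplier ideal $\II$ is
$G$-invariant and differs from $\OO_{\P^n}$. Thus $I_m=H^0(\II(m))$ is
a subrepresentation of $S^m$, and $I_m\ne S^m$ for every $m\ge 0$.
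Put $q_m=\dim(I_m)$.

\begin{lemma}
\label{lemma:differences}
Let $r\ge 0$ be an integer with $\deg(D)<n+1+r$. For $0\le k\le n$, put
$$
e_k=\sum_{i=0}^{k}(-1)^i\binom{k}{i}q_{r+k-i}.
$$
Then $0\le e_k\le\binom{n+r}{k+r}$ and $e_n=1$.
\end{lemma}

\begin{proof}
By Nadel vanishing \cite[Theorem~9.4.8]{La}, we have
$q_m=\chi(\II(m))$ for $m\ge r$. So $e_k$ is the $k$-th finite
difference of a polynomial with leading term $m^n/n!$. In particular,
$e_n=1$.

Let $k<n$, and let $\Pi\cong\P^{n-k}$ be a general linear subspace.
For a general hyperplane $P$ there is an exact sequence
$$
0\longrightarrow\II(m-1)\longrightarrow\II(m)\longrightarrow
(\II\cdot\OO_{P})(m)\longrightarrow 0.
$$
Cutting $k$ times, we get $e_k=\chi\big((\II\cdot\OO_\Pi)(k+r)\big)$.
Since $\Pi$ is general, $\II\cdot\OO_\Pi$ is the multiplier ideal of
$D|_\Pi$ (see \cite[\S9.5.A]{La}). Moreover,
$\deg(K_\Pi+D|_\Pi)<k+r$. Nadel vanishing on $\Pi$ now gives
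\[
e_k=h^0\big((\II\cdot\OO_\Pi)(k+r)\big)\le
h^0\big(\OO_\Pi(k+r)\big)=\binom{n+r}{k+r}.\qedhere
\]
\end{proof}

From now on $\chi$ denotes the character of $W$, and $h_d$ that of
$S^d$. One has
\begin{equation}
\label{eq:Newton}
\sum_{d\ge 0}h_d(g)t^d=\exp\Big(\sum_{k\ge 1}\chi(g^k)\frac{t^k}{k}\Big),
\quad\text{that is,}\quad
d\,h_d(g)=\sum_{k=1}^{d}\chi(g^k)h_{d-k}(g).
\end{equation}
Let $z$ be the number of scalars in $G$, and let $\bar G$ be the image
of $G$ in $\mathrm{PGL}(U)$. If $z$ divides $d$, then $h_d$ is a
character of $\bar G$, and
\begin{equation}
\label{eq:Molien}
\dim (S^d)^G=\frac{1}{|\bar G|}\sum_{g\in\bar G}h_d(g)
=\sum_{[g]}\frac{h_d(g)}{|C_{\bar G}(g)|},
\end{equation}
where $[g]$ runs over the conjugacy classes of $\bar G$. When we write
out a sum over classes, we follow the order of \cite{Atlas}, omit zero
terms, and merge algebraically conjugate classes. The denominators are
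always the orders of the centralizers.

\section{Hall--Janko simple group}
\label{section:HJ}

\begin{proof}[Proof of Theorem~\ref{theorem:HJ}]
If $U/G$ is not exceptional, then Theorem~\ref{theorem:criterion}
provides a divisor $D$ of degree $6$ to which
Lemma~\ref{lemma:differences} applies with $n=5$ and $r=1$.
Theorem~\ref{theorem:GT} gives $q_1=\ldots=q_5=0$, so $q_6=e_5=1$.
Hence $G$ has an invariant sextic. Its polarization is a non-zero
invariant symmetric bilinear form on $\Sym^3(U)$. But $U$ is
symplectic \cite{Atlas}, so $\Sym^3(U)$ also carries a non-zero
invariant alternating form. As $\Sym^3(U)$ is irreducible, this
contradicts Schur's lemma.
\end{proof}

\section{Suzuki simple group}
\label{section:Suzuki}

Let $G\cong 6.\Suz$, and let $U$ be irreducible of dimension $12$. Say
that a representation has \emph{type}~$m$ if the center of $G$ acts on
it by the same character as on $S^m$. The smallest irreducible
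representations of the types we need are as follows \cite{Atlas}.
Each entry of the middle row stands for exactly one representation of
the given type.
\begin{equation}
\label{eq:degrees}
\begin{array}{|c||c|c|c|c|}
\hline
\text{type} & 6 & 7 & 8\text{ or }10 & 9\\
\hline
\text{dimensions} & 1,\ 143,\ 364 & 12,\ 780,\ 924 & 66,\ 78 & 220\\
\hline
\text{next dimension} & 780 & 4368 & 429 & 364\\
\hline
\end{array}
\end{equation}

The group $G$ contains a subgroup $H\cong 2.\mathrm{G}_2(4)$, which
acts on $U$ by its unique irreducible representation of dimension
$12$. This representation is symplectic \cite{Atlas}. Thus $H$ fixes a
non-degenerate form $\sigma\in\Lambda^2W$, and all the $S^m$ are
self-dual as representations of $H$.

\begin{lemma}
\label{lemma:symplectic}
If $0\le a<b$, and $a+b$ is even and at most $10$, then
$\Hom_H(S^a,S^b)=0$.
\end{lemma}

\begin{proof}
View $S^a\otimes S^b$ as the space of polynomials of bidegree $(a,b)$
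on $U\oplus U$. Multiplication by $\sigma$ embeds it into
$S^{a+1}\otimes S^{b+1}$. Since $a<b$, it also embeds into
$S^{a+1}\otimes S^{b-1}$ by Pieri's rule \cite[\S6.1]{FH}. Both
embeddings commute with $H$, so it is enough to treat $(a,b)=(4,6)$.
Computing $h_4$ and $h_6$ on the classes of $\mathrm{G}_2(4)$ by
\eqref{eq:Newton}, we find that their inner product is
\begin{multline*}
\frac{1365\cdot 12376}{251596800}+\frac{85\cdot 344}{61440}
-\frac{21\cdot 56}{3840}+\frac{21\cdot 98}{60480}
+\frac{5\cdot 24}{1536}+\frac{5\cdot 8}{768}-\frac{5\cdot 8}{512}\\
+2\cdot\frac{5\cdot 11}{300}-\frac{5\cdot 14}{192}
-2\cdot\frac{1\cdot 1}{20}+\frac{1\cdot 6}{48}
-2\cdot\frac{1\cdot 2}{48}-2\cdot\frac{1\cdot 2}{15},
\end{multline*}
which equals zero.
\end{proof}

\begin{corollary}
\label{corollary:small}
There are no irreducible $G$-subrepresentations of dimension $1$ or
$143$ in $S^6$, of dimension $12$ or $924$ in $S^7$, or of dimension
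$66$ or $78$ in $S^8$.
\end{corollary}

\begin{proof}
Denote these six representations from \eqref{eq:degrees} by
$V_1,V_{143},\ldots,V_{78}$. Comparing types and dimensions, we see
that $V_1=S^0$, $V_{12}=S^1$, $V_{66}=\Lambda^2W$ and $V_{78}=S^2$.
By Schur's lemma, $W\otimes W^{\vee}$ contains $V_1$ exactly once.
Likewise $S^2\otimes W^{\vee}$ contains $V_{12}$ exactly once, because
$\Hom_G(W\otimes W,S^2)$ is one-dimensional. So \eqref{eq:degrees}
forces
$$
W\otimes W^{\vee}=V_1\oplus V_{143},\qquad
S^2\otimes W^{\vee}=V_{12}\oplus V_{924}.
$$
Over $H$ we have $W^{\vee}\cong W$, and these two products contain
$S^2$ and $S^3$, respectively. Hence the restrictions of
$V_1,V_{143},V_{12},V_{924},V_{66},V_{78}$ to $H$ share a constituent
with $S^0,S^2,S^1,S^3,S^0,S^2$, respectively. Now apply
Lemma~\ref{lemma:symplectic}.
\end{proof}

\begin{lemma}
\label{lemma:weakly}
The singularity $U/G$ is weakly-exceptional.
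\end{lemma}

\begin{proof}
Otherwise some invariant effective $\Q$-divisor of degree $12$ on
$\P^{11}$ is not log canonical. Multiplying it by a rational number
slightly less than $1$, we get a divisor $D$ to which
Lemma~\ref{lemma:differences} applies with $n=11$ and $r=0$. By
Theorem~\ref{theorem:GT} we have $q_0=\ldots=q_5=0$. Therefore
$$
q_6=e_6\le 462,\qquad 0\le q_7-7q_6=e_7\le 330.
$$
By \eqref{eq:degrees} and Corollary~\ref{corollary:small}, the first
inequality gives $q_6\in\{0,364\}$. Then $q_7\le 2878$, and for the
same reasons $q_7$ is a multiple of $780$. If $q_6=364$, then
$2548\le q_7\le 2878$, and this interval contains no such multiple.
Thus $q_6=q_7=0$.

Next, $q_8=e_8\le 165$, so $q_8=0$ by \eqref{eq:degrees} and
Corollary~\ref{corollary:small}. In turn, $q_9=e_9\le 55$ and
$q_{10}=e_{10}\le 11$ vanish by \eqref{eq:degrees}. Finally,
$q_{11}=e_{11}=1$. This is impossible, since $G$ is perfect and its
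center acts on $S^{11}$ by non-trivial scalars.
\end{proof}

\begin{lemma}
\label{lemma:Leech}
The group $G$ has an invariant of degree $12$.
\end{lemma}

\begin{proof}
The real vector space $U$ contains a $G$-invariant copy of the Leech
lattice (see \cite{Wilson}). This is an integral lattice of minimal
norm $4$. It is stable under multiplication by $\omega=e^{2\pi i/3}$,
and its scalar product is the real part of an invariant Hermitian form
$\langle\ ,\ \rangle$, which we take to be linear in the first
argument. Consider the invariant
$$
F(x)=\sum_{v}\langle x,v\rangle^{12},
$$
where $v$ runs over the minimal vectors. Fix a minimal vector $w$. We
claim that $\langle w,v\rangle^{12}\ge 0$ for every $v$. This gives
$F(w)\ge 4^{12}$, so that $F\ne 0$.

Put $u=\langle w,v\rangle$. The claim is clear if $v=\pm\omega^jw$ for
some $j$. Otherwise all the vectors $v\pm\omega^jw$ have norm at least
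$4$, so the three integers $\mathrm{Re}(\omega^ju)$, $j=0,1,2$, lie
between $-2$ and $2$. Their sum is zero. Hence one of them vanishes or
two of them coincide, which means that some $\omega^ju$ is purely
imaginary or real. In both cases $u^{12}\ge 0$.
\end{proof}

Lemmas~\ref{lemma:weakly} and~\ref{lemma:Leech} together give
Theorem~\ref{theorem:Suzuki}.

\appendix
\section{Invariants of low degrees}
\label{section:semi-invariants}

Here we prove Theorem~\ref{theorem:others}. Put $N=\dim(U)$. An
orthogonal representation, that is, one with indicator $+$, has an
invariant of degree $2<N$. So we assume that $U$ is not orthogonal.
For large $N$, the identity element dominates the
sum~\eqref{eq:Molien}.

\begin{lemma}
\label{lemma:estimate}
Suppose that $|\chi(g)|\le N/3$ for all non-scalar $g\in G$. Let $d$
be a multiple of $2z$ such that $0.6N\le d<N$ and
$$
|\bar G|\le f(d):=\frac{1.7^{\,d}}{4\sqrt d}.
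$$
Then $G$ has an invariant of degree $d$.
\end{lemma}

\begin{proof}
Let $g\in G$ have order $m\ge 2$ in $\bar G$. If $m=2$, then $g$ has
two eigenvalues $\lambda$ and $-\lambda$ on $W$, of multiplicities
$a\ge b$, and $\lambda^{2z}=1$. So $h_d(g)$ is the coefficient of
$t^d$ in $(1+t)^{a-b}(1-t^2)^{-a}$, which is non-negative.

If $m\ge 3$, then \eqref{eq:Newton} with $t=2/3$ gives
$$
|h_d(g)|\,t^d\le\exp\Big(\sum_{k\ge 1}|\chi(g^k)|\frac{t^k}{k}\Big)
\le(1-t)^{-\frac N3}(1-t^m)^{-\frac{2N}{3m}}
\le\Big(3^{\frac13}\big(\tfrac{27}{19}\big)^{\frac29}\Big)^N<c^N,
$$
where $c=1.56$. On the other hand, $1+d/j>c$ for $j<N$, so
$$
h_d(1)=\binom{2d}{d}\prod_{j=d+1}^{N-1}\Big(1+\frac dj\Big)
\ge\frac{4^d}{2\sqrt d}\,c^{N-1-d}.
$$
Since $4t/c>1.7$ and $2c<4$, we get
$|h_d(g)|<h_d(1)/f(d)\le h_d(1)/|\bar G|$. Thus the
sum~\eqref{eq:Molien} is positive.
\end{proof}

\begin{corollary}
\label{corollary:large}
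Theorem~\ref{theorem:others} holds if $N\ge 32$.
\end{corollary}

\begin{proof}
We quote from the tables of \cite{Atlas} two properties of the faithful
non-orthogonal irreducible characters of degree $N\ge 32$ of our
groups. First, $|\chi(g)|\le N/3$ for all non-central $g$. (Since
$|\chi(g)|^2\le|C_{\bar G}(g)|$, only entries in columns with
centralizer order above $N^2/9$ need to be looked at.) Second, $N$
satisfies the lower bounds in the table below, and $N\ge 66$ if
$z\ge 6$. Recall also that $z$ divides $6$ unless
$\bar G\cong\MM_{22}$, in which case $z$ divides $12$.

Let $d$ be the largest multiple of $2z$ less than $N$. Then
$d\ge N-2z\ge 0.6N$. As $f$ is increasing, we obtain the following
bounds.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|}
\hline
\bar G & N\ge & d\ge & |\bar G|< & f(d)>\\
\hline
\MM_{11},\ \MM_{12} & 32 & 28 & 10^5 & 1.3\cdot 10^5\\
\hline
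\MM_{22},\ \MM_{23},\ \J_1,\ \J_2,\ \J_3,\ \mathrm{HS},\ \T
 & 45 & 40 & 5.1\cdot 10^7 & 6\cdot 10^7\\
\hline
\MM_{24} & 45 & 44 & 2.5\cdot 10^8 & 5\cdot 10^8\\
\hline
\mathrm{McL},\ \mathrm{He} & 51 & 48 & 4.04\cdot 10^9 & 4.1\cdot 10^9\\
\hline
\Ru,\ \Suz & 66 & 60 & 4.5\cdot 10^{11} & 2\cdot 10^{12}\\
\hline
\text{all others} & 301 & 300 & 10^{54} & 10^{60}\\
\hline
\end{array}
$$
In every row Lemma~\ref{lemma:estimate} applies.
\end{proof}

Now let $N<32$. Apart from the representations in
Theorems~\ref{theorem:HJ} and~\ref{theorem:Suzuki}, the faithful
non-orthogonal irreducible representations in this range are those
named in the next two lemmas \cite{Atlas}. Each is determined by the
pair $(G,N)$ up to Galois conjugation, which does not affect the
degrees of invariants.

\begin{lemma}
\label{lemma:quartic}
If $(G,N)$ is $(2.\MM_{22},10)$, $(2.\Ru,28)$ or $(2.\J_2,14)$, then
$G$ has an invariant of degree $4$.
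\end{lemma}

\begin{proof}
Put $s(V)=\dim\Sym^2(V)^G$. The decompositions (see \cite[\S6.1]{FH})
$$
\Sym^2(S^2)=S^4\oplus\mathbb{S}_{(2,2)}W,\qquad
\Sym^2(\Lambda^2W)=\Lambda^4W\oplus\mathbb{S}_{(2,2)}W
$$
show that it suffices to prove $s(S^2)>s(\Lambda^2W)$. Both $S^2$ and
$\Lambda^2W$ are representations of $\bar G$.

In the first two cases $W$ is not self-dual, so neither of them has a
trivial summand. The character degrees of $\MM_{22}$ begin with
$1,21,45,45,55$, and those of $\Ru$ with $1,378,378,406$. Hence $S^2$
is irreducible of dimension $55$ or $406$, and $\Lambda^2W$ is
irreducible of dimension $45$ or $378$. By \cite{Atlas}, the former is
orthogonal and the latter is not self-dual. So $s(S^2)=1$ and
$s(\Lambda^2W)=0$.

In the third case $W$ is symplectic, so $S^2$ has no trivial summand
and $\Lambda^2W$ has exactly one. All representations of $\J_2$ are
orthogonal, and the non-trivial character degrees up to $105$ are
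$14,21,36,63,70,90$. At least three of these are needed to make up
$\dim(S^2)=105$, while $90=\dim(\Lambda^2W)-1$ is not a sum of smaller
ones. So $s(S^2)\ge 3$ and $s(\Lambda^2W)=2$.
\end{proof}

\begin{lemma}
\label{lemma:cubic-sextic}
If $(G,N)$ is $(\MM_{11},16)$, $(\MM_{12},16)$, $(3.\MM_{22},21)$ or
$(\T,27)$, then $G$ has an invariant of degree $3$. If $(G,N)$ is
$(\MM_{11},10)$, $(2.\MM_{12},10)$, $(3.\J_3,18)$ or $(\T,26)$, then
$G$ has an invariant of degree $6$.
\end{lemma}

\begin{proof}
The two representations of $\MM_{11}$ are restrictions of those of
$\MM_{12}$ and $2.\MM_{12}$, and inherit their invariants. In the
other cases we evaluate \eqref{eq:Molien}. For $d=3$ we get
\begin{align*}
\MM_{12}:\quad&\tfrac{816}{95040}+\tfrac{44}{240}+\tfrac{6}{54}
+\tfrac{6}{36}+\tfrac{1}{10}+\tfrac{2}{12}-\tfrac{1}{10}
+\tfrac{4}{11}=1,\\[3pt]
3.\MM_{22}:\quad&\tfrac{1771}{443520}+\tfrac{75}{384}+\tfrac{7}{36}
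+\tfrac{3}{32}+\tfrac{3}{16}+\tfrac{1}{5}+\tfrac{3}{12}
-\tfrac{1}{8}=1,\\[3pt]
\T:\quad&\tfrac{3654}{17971200}-\tfrac{90}{10240}+\tfrac{46}{1536}
+\tfrac{9}{108}+\tfrac{10}{192}+\tfrac{2}{128}-\tfrac{2}{64}\\
&\qquad+\tfrac{4}{50}+\tfrac{1}{12}+\tfrac{4}{32}+\tfrac{2}{12}
+\tfrac{2}{13}+\tfrac{4}{16}=1.
\end{align*}
For $d=6$ we get
\begin{align*}
2.\MM_{12}:\quad&\tfrac{5005}{95040}-\tfrac{35}{240}+\tfrac{77}{192}
+\tfrac{10}{54}+\tfrac{10}{36}-\tfrac{3}{32}-\tfrac{3}{32}
-\tfrac{2}{12}+\tfrac{2}{6}+\tfrac{1}{8}+\tfrac{1}{8}=1,\\[3pt]
3.\J_3:\quad&\tfrac{100947}{50232960}+\tfrac{275}{1920}
+\tfrac{93}{1080}+\tfrac{21}{243}+\tfrac{19}{96}+\tfrac{4}{30}
+\tfrac{5}{24}-\tfrac{1}{8}+\tfrac{1}{12}+\tfrac{1}{15}
+\tfrac{2}{17}=1,\\[3pt]
\T:\quad&\tfrac{736281}{17971200}+\tfrac{3097}{10240}
+\tfrac{665}{1536}+\tfrac{45}{108}+\tfrac{25}{192}-\tfrac{7}{128}
+\tfrac{25}{64}\\
&\qquad+\tfrac{6}{50}+\tfrac{5}{12}+\tfrac{2}{32}+\tfrac{2}{16}
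+\tfrac{2}{10}+\tfrac{2}{12}+\tfrac{4}{16}=3.
\end{align*}
All six sums are positive, as required.
\end{proof}

Corollary~\ref{corollary:large} and Lemmas~\ref{lemma:quartic}
and~\ref{lemma:cubic-sextic} prove Theorem~\ref{theorem:others}, and
with it Theorem~\ref{theorem:main}.

\end{document}
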